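\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ro}{r_{odd}}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Odd-Ramsey numbers of spanning complete bipartite graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{odd-Ramsey number} of a family of graphs is the fewest colours with which the edges of $K_n$ can be coloured so that each copy of each member has a colour appearing an odd number of times. Boyadzhiyska, Das, Lesgourgues and Petrova proved that, for families of spanning complete bipartite graphs, it equals the least codimension of a binary linear code avoiding certain weights. We give a shorter proof of this theorem. One inequality follows by reading each colour class as a linear equation, and the other by an induction that spends one vertex on each colour. The proof needs no dual codes, normal forms of matrices or degree counting. We also include self-contained proofs of the explicit bounds that follow from the theorem.
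\end{abstract}

\section{Introduction}

Ramsey Theory asks how many colours are needed on the edges of $K_n$ to prevent a monochromatic copy of a given graph. Many variants arise by demanding more of each copy. In the generalised Ramsey problem of Erd\H{o}s and Gy\'arf\'as~\cite{EG}, for example, each copy must see a prescribed number of colours.

Motivated by graph codes, Alon~\cite{Alon} proposed a parity condition instead. Given an edge-colouring $G_1,\dots,G_r$ of $K_n$, say that a subgraph has an \emph{odd colour class} if it shares an odd number of edges with some $G_i$. The \emph{odd-Ramsey number} $\ro(n,\cH)$ is the least $r\ge1$ for which some $r$-colouring gives every copy of every member of $\cH$ an odd colour class. Versteegen~\cite{Ver} proved a logarithmic lower bound for each fixed graph with an even number of edges. Other work treats small cliques~\cite{BHZ}, multipartite hosts and hypergraphs~\cite{CHHSZ}, and Hamilton cycles~\cite{Ham}, while Bshouty~\cite{Bsh} recently settled the related graph-code problem for fixed $K_{s,t}$ up to a constant factor.

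Our subject is the work of Boyadzhiyska, Das, Lesgourgues and Petrova~\cite{BDLP}, who showed that for spanning complete bipartite graphs the odd-Ramsey problem is a problem of coding theory in disguise.

\subsection{Results}

The three results below are all from~\cite{BDLP}. Our contribution is a simpler proof of the central one, Theorem~\ref{thm:main}. For $T\subseteq[n/2]$, write $\cF_T=\{K_{t,n-t}\colon t\in T\}$. The first result concerns the full family $\cF=\cF_{[n/2]}$.

\begin{theorem}\label{thm:all}
The number $\ro(n,\cF)$ equals $n$ for odd $n$, and $n-1$ for even $n$.
\end{theorem}

\begin{remark}\label{rem:even}
No colouring can split an odd number of edges into even classes. Deleting from $T$ the elements $t$ with $t(n-t)$ odd therefore leaves $\ro(n,\cF_T)$ unchanged.
\end{remark}

A \emph{code} of length $n$ will always mean a linear subspace of $\F_2^n$, and the \emph{weight} $\wt(x)$ of a vector is its number of nonzero coordinates. A code \emph{avoids} $S\subseteq[n]$ if none of its words has weight in $S$. Let $\ell(n,S)$ be the maximum dimension of such a code.

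\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $T\subseteq[n/2]$ be such that $t(n-t)$ is even whenever $t\in T$. With $W_T=T\cup\{n-t\colon t\in T\}\cup\{n\}$,
\[ \ro(n,\cF_T)=n-\ell(n,W_T). \]
\end{theorem}

The only earlier proof we know of is the original one. It records the odd-degree vertices of each colour class, shows by degree counting that these sets span an even code, passes to the dual code, and chooses a basis of the dual in order to remove the all-one vector. For the converse, it adjoins the all-one vector to a code, dualises, puts a generator matrix of the dual in standard form, reads off a family of stars, and verifies the colouring by a second degree count.

We never leave the code whose weights are restricted. For the lower bound, we write down $r$ equations that define it. For the upper bound, we need just one equation that it satisfies: this equation becomes a colour, one vertex is deleted, and induction does the rest. The only facts used are that $r$ homogeneous linear equations cut out a subspace of codimension at most $r$, and that a proper subspace satisfies a nontrivial equation.

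We keep three ideas from~\cite{BDLP}: ignoring one colour, adjoining the all-one vector, and using stars as colour classes. The linear forms~\eqref{eq:form} also appear there, in a separate proof of Theorem~\ref{thm:all} that adapts Alon's use of the Chevalley--Warning theorem~\cite{Alon}. Here Theorem~\ref{thm:all} is simply a special case of Theorem~\ref{thm:main}.

The equivalence has the following explicit consequences.

\begin{corollary}\label{cor:bounds}
Let $T\neq\emptyset$ be as in Theorem~\ref{thm:main}, and put $t=\max T$ and $r=\ro(n,\cF_T)$.
\begin{enumerate}
\item[(a)] If every element of $T$ is odd, then $r=t+2$.
\item[(b)] If $2d$ is the largest even element of $T$, then $d\log n-C_d\le r\le d\log n+d+t+2$, where $C_d$ depends on $d$ alone.
\item[(c)] If $T=\{2d\}$, then $r=2d+1$ for $n=4d$, and $2d+2\le r\le n-2d+1$ for $n>4d$.
\end{enumerate}
\end{corollary}

In~\cite{BDLP}, this is derived by quoting results from~\cite{BCZ,EFIN} and from the thesis of Mazorow. Two short lemmas suffice, and we prove both. They play no part in the proof of Theorem~\ref{thm:main}.

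\paragraph{Organisation of the paper.} Section~\ref{sec:all} deduces Theorem~\ref{thm:all} from Theorem~\ref{thm:main}. The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:equiv}, and the rest of Section~\ref{sec:some} is devoted to Corollary~\ref{cor:bounds}. Section~\ref{sec:remarks} contains some closing comments.

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$ and $[n/2]=[\lfloor n/2\rfloor]$. The vertex set of $K_n$ is $[n]$, graphs are identified with their edge sets, and colour classes may be empty. The all-one vector of the relevant length is $\one$, and $e_i$ is the $i$th unit vector. Logarithms are binary.

\section{The full spanning family}\label{sec:all}

For the full family, the coding problem can be solved at sight.

\begin{proof}[Proof of Theorem~\ref{thm:all}, given Theorem~\ref{thm:main}]
If $n$ is odd, take $T=[n/2]$. Then $W_T=[n]$, so $\ell(n,W_T)=0$. If $n$ is even, Remark~\ref{rem:even} lets us take $T$ to be the set of even numbers in $[n/2]$, and then $W_T$ is the set of even numbers in $[n]$. The span of $e_1$ avoids $W_T$, whereas every code of dimension at least two has a nonzero word of even weight. Hence $\ell(n,W_T)=1$.
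\end{proof}

\section{Spanning subfamilies}\label{sec:some}

For $x\in\F_2^n$, let $K(x)$ be the complete bipartite graph of all pairs $ij$ with $x_i\ne x_j$. To a graph $G$ on $[n]$ we attach the linear form
\begin{equation}\label{eq:form}
G(x)=\sum_{ij\in G}(x_i+x_j)\in\F_2,
\end{equation}
whose value is the parity of $|G\cap K(x)|$. Call $x$ \emph{forbidden} if $\wt(x)\in W_T\setminus\{n\}$. The copies of members of $\cF_T$ are exactly the graphs $K(x)$ with $x$ forbidden, and $x$ is forbidden if and only if $x+\one$ is.

\subsection{The equivalence}\label{sec:equiv}

Fix $n$ and $T$ as in Theorem~\ref{thm:main}, and write $\ell=\ell(n,W_T)$. We prove the two inequalities in turn.

\begin{proposition}\label{prop:lower}
We have $\ro(n,\cF_T)\ge n-\ell$.
\end{proposition}

\begin{proof}
Let $G_1,\dots,G_r$ be a colouring in which every copy of a member of $\cF_T$ has an odd colour class. The $r$ equations
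\[ x_1=G_2(x)=\dots=G_r(x)=0 \]
define a code of dimension at least $n-r$, which does not contain $\one$. It contains no forbidden $x$ either: $K(x)$ has an even number of edges, so it has at least two odd colour classes, one of which is among $G_2,\dots,G_r$. Thus $\ell\ge n-r$.
\end{proof}

For the converse, we show that codes can be defined by edge-disjoint graphs.

\begin{lemma}\label{lem:graphs}
If a code $\cB\subseteq\F_2^n$ of codimension $m$ contains $\one$, then there are edge-disjoint graphs $G_1,\dots,G_m$ on $[n]$ with $\cB=\{x\colon G_1(x)=\dots=G_m(x)=0\}$.
\end{lemma}

Before proving the lemma, we use it to finish the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:upper}
We have $\ro(n,\cF_T)\le n-\ell$.
\end{proposition}

\begin{proof}
Let $\cC$ be a code of dimension $\ell$ avoiding $W_T$. Since $\one\notin\cC$, the code $\cB=\cC\cup(\cC+\one)$ has codimension $n-\ell-1$, and it has no forbidden word. Take the $n-\ell-1$ graphs given by Lemma~\ref{lem:graphs} as colour classes, with one more colour for all remaining edges. A forbidden $x$ lies outside $\cB$, so $G_i(x)=1$ for some $i$, and $K(x)$ has an odd colour class.
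\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graphs}]
We use induction on $m$, the case $m=0$ being trivial. If $m\ge1$, then $\cB$ satisfies a nontrivial linear equation, say
\[ x_n=\sum_{j\in N}x_j \qquad\text{with } N\subseteq[n-1]. \]
Substituting $x=\one$ shows that $|N|$ is odd. The equation therefore reads $G_m(x)=0$, where $G_m$ is the star joining $n$ to $N$. Deleting the last coordinate maps the solutions of this equation bijectively onto $\F_2^{n-1}$, and so takes $\cB$ to a code of codimension $m-1$ containing $\one$. By induction, that code is defined by edge-disjoint graphs $G_1,\dots,G_{m-1}$ on $[n-1]$. These miss the vertex $n$, so they share no edge with $G_m$, and together with $G_m$ they define $\cB$.
\end{proof}

\subsection{Two facts from coding theory}

The results of this subsection are known. The first is a form of the binormal-form lemma of Enomoto, Frankl, Ito and Nomura~\cite{EFIN} (see also~\cite[Section~3]{Sid}). We follow their idea of pairing up coordinates, phrased as another deletion argument.

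\begin{lemma}\label{lem:pairs}
Let $n$ be odd, and let $\cB\subseteq\F_2^n$ be a code of codimension $m$ containing $\one$. If $m\le w\le n-m$, then every coset of $\cB$ contains a vector of weight $w$.
\end{lemma}

\begin{proof}
Again we use induction on $m$, and $m=0$ is trivial. Let $m\ge1$, so that $n\ge3$ and $m\le n/2<n-1$. Define two equivalence relations on $[n]$: put $u\sim v$ if $e_u+e_v\in\cB$, and $u\approx v$ if $x_u=x_v$ for all $x\in\cB$. Neither has just one class. Indeed, in the first case $\cB$ would contain all vectors of even weight as well as $\one$, giving $m=0$, and in the second we would have $\cB=\{0,\one\}$ and $m=n-1$. As a graph and its complement cannot both be disconnected, some pair $u,v$ has $u\not\sim v$ and $u\not\approx v$.

Since $u\not\approx v$, the subcode $\cB_0=\{x\in\cB\colon x_u=x_v\}$ has dimension $n-m-1$, and each coset of $\cB$ contains a vector $y$ with $y_u\ne y_v$. Since $u\not\sim v$, deleting the coordinates $u$ and $v$ is injective on $\cB_0$. It thus produces a code of length $n-2$ and codimension $m-1$ containing $\one$. By induction, there is $x\in\cB_0$ such that $x+y$ has weight $w-1$ outside $\{u,v\}$. Its weight on $\{u,v\}$ is one, so $\wt(x+y)=w$.
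\end{proof}

The second fact is due to Bassalygo, Cohen and Z\'emor~\cite{BCZ}. We prove it by the standard method of Delsarte~\cite{Del}; the function $P$ below is a Krawtchouk polynomial in $\wt(y)$.

\begin{lemma}\label{lem:fourier}
For each $d\ge1$ there is a constant $C_d$ such that every code $\cC$ of length $n\ge2d$ avoiding $\{2d\}$ has codimension $m\ge d\log n-C_d$.
\end{lemma}

\begin{proof}
For $y\in\F_2^n$, let $P(y)=\sum_{\wt(x)=2d}(-1)^{x\cdot y}$. This is the coefficient of $z^{2d}$ in $(1-z)^{\wt(y)}(1+z)^{n-\wt(y)}$, a product of the form $(1-z^2)^a(1\pm z)^b$ with $a,b\ge0$ and $2a+b=n$. Writing $b=\sigma\sqrt n$ and using $\binom b{2d}\ge (b/2d)^{2d}-1$, we get
\[
P(y)=\sum_{j=0}^d(-1)^j\binom aj\binom b{2d-2j}
\ge n^d\Bigl(\bigl(\tfrac{\sigma}{2d}\bigr)^{2d}-1-\sum_{j=1}^d\sigma^{2d-2j}\Bigr)\ge -M_d\,n^d
\]
for some $M_d>0$, since a monic polynomial of even degree is bounded below, as is any positive multiple of it. Now sum $P(y)$ over the $2^m$ vectors $y$ orthogonal to $\cC$. Each $x$ of weight $2d$ lies outside $\cC$, and so contributes zero to this sum. Hence $(n/2d)^{2d}\le\binom n{2d}=P(0)\le2^mM_d\,n^d$, and the claim follows on taking logarithms.
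\end{proof}

\subsection{Explicit bounds}

By Theorem~\ref{thm:main}, $r=\ro(n,\cF_T)$ is the least codimension of a code avoiding $W_T$.

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
We start with the upper bounds. For (c), take all vectors supported on $[2d-1]$. For (a) and (b), we use the BCH construction~\cite{BR} as in~\cite{BDLP}, setting $d=0$ in case (a). Let $s=\lceil\log n\rceil$, choose distinct nonzero $\alpha_1,\dots,\alpha_{n-t-1}\in\F_{2^s}$, and consider the binary vectors $x$ of even weight that are supported on $[n-t-1]$ and satisfy
\[ \sum_{i<n-t}x_i\alpha_i^{\,j}=0\qquad\text{for all odd } j<2d. \]
They form a code of codimension at most $t+2+ds\le d\log n+d+t+2$. By squaring, the displayed equation holds for every $j\in[2d]$, so the Vandermonde determinant rules out nonzero words of weight at most $2d$. Every nonzero word thus has even weight strictly between $2d$ and $n-t$, and $W_T$ contains no such number.

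For the lower bounds, let $\cC$ be a code of codimension $r$ avoiding $W_T$. Lemma~\ref{lem:fourier} gives the bound in (b). The code $\cB=\cC\cup(\cC+\one)$ has codimension $r-1$ and no word of weight $t$. If $n$ is odd, as it must be in (a), then Lemma~\ref{lem:pairs} forces $r-1>t$, as required.

It remains to treat (c) for even $n$, where $t=2d$. Delete the last coordinate from the even-weight words of $\cB$. This is injective, and yields a code of odd length $n-1$ and codimension at most $r-1$ containing $\one$. As $t$ is even, the new code has no word of weight $t$. Lemma~\ref{lem:pairs} now gives $r-1>\min\{t,n-1-t\}$. That is, $r\ge2d+1$ if $n=4d$, and $r\ge2d+2$ if $n>4d$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proofs in Section~\ref{sec:equiv} use only two properties of the set of forbidden vectors: it is closed under adding $\one$, and each of its members gives a graph $K(x)$ with a positive even number of edges. They therefore apply unchanged to any collection $X$ of cuts of $K_n$ of positive even size, whether or not it is closed under isomorphism. The fewest colours that give each cut in $X$ an odd colour class is the least codimension of a code containing neither $\one$ nor any $x$ with $K(x)\in X$.

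The argument does rely on the graphs being spanning. A general complete bipartite subgraph of $K_n$ is described by two vectors, and the parity of a colour class is bilinear in them. We have not addressed the separate lower bound for fixed $K_{s,t}$ proved in~\cite{BDLP}, nor the problem posed there of determining $\ro(n,\{K_{2d,n-2d}\})$ when $d$ grows with $n$.

\end{document}
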